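\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[french,english]{babel}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathbb H}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\hD}{\widehat{\mathbb D}}
\newcommand{\strip}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\tf}{\tilde f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Boundary extension of conjugations]{Boundary extension of topological conjugations between holomorphic self-maps of the unit disc}
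\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30D05; Secondary 30D40, 37C15}
\keywords{Iteration in the unit disc; topological conjugation; cluster sets; semigroups}

\begin{document}
\maketitle

\selectlanguage{french}
\begin{abstract}
Toute conjugaison topologique entre deux applications holomorphes du disque dans lui-m\^eme, ni constantes ni bijectives, se prolonge en un hom\'eomorphisme des disques ferm\'es une fois que chaque arc exceptionnel est r\'eduit \`a un point. Nous d\'eterminons exactement les points du bord o\`u une conjugaison peut ne pas avoir de limite.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
Let $\phi,\psi$ be holomorphic self-maps of the unit disc, neither constant nor automorphisms, and let $f$ be a homeomorphism of the open disc with $f\circ\phi=\psi\circ f$. We prove that $f$ extends to a homeomorphism of the closed discs once each exceptional arc is collapsed to a point. Elliptic maps and parabolic maps of zero hyperbolic step have no such arcs. For every $\phi$ we also determine the exact set of boundary points at which a conjugation can fail to have a limit. This extends to arbitrary, not necessarily univalent, self-maps a theorem of Bracci, Contreras and D\'iaz-Madrigal on one-parameter semigroups.
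\end{abstract}

\tableofcontents

\section{Introduction}

Iteration of holomorphic self-maps of the unit disc $\D$, in discrete or continuous time, is a classical subject, see, {\sl e.g.}, \cite{Ab,Book}. Much of the dynamics is read on $\de\D$, so it is natural to ask what a homeomorphism of the {\sl open} disc which conjugates two such systems does near the boundary.

For one-parameter semigroups this question was studied by Bracci, Contreras and D\'iaz-Madrigal \cite{BCD}, see also \cite[Chapter 18]{Book}. Given a non-elliptic semigroup $(\phi_t)$, let $\cE(\phi_t)$ consist of the Denjoy\,--\,Wolff point and the closures of the (at most two) maximal contact arcs, in the sense of \cite{BG}, which end there. For an elliptic semigroup let $\cE(\phi_t)=\emptyset$. By \cite[Theorem 1.1]{BCD}, if $(\phi_t),(\psi_t)$ are not elliptic groups and a homeomorphism $f$ of $\D$ satisfies $f\circ\phi_t=\psi_t\circ f$ for all $t\ge0$, then $f$ extends to a homeomorphism from $\oD\setminus\cE(\phi_t)$ onto $\oD\setminus\cE(\psi_t)$. The proof uses the prime ends of the image of the K\oe nigs function, and the explicit form of a homeomorphism commuting with a flow of translations. It thus depends on both univalence and continuous time.

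In this paper we remove both hypotheses, and we find the optimal exceptional set for each map. Let $\cH$ be the family of all holomorphic self-maps of $\D$ which are neither constant nor automorphisms. For $\phi\in\cH$, we denote by $\phi^n$ the iterates and by $\tau_\phi\in\oD$ the Denjoy\,--\,Wolff point. A {\sl conjugation} from $\phi$ to $\psi\in\cH$ is a homeomorphism $f:\D\to\D$ such that $f\circ\phi=\psi\circ f$.

An open arc $J\subset\de\D$ is {\sl exceptional} for $\phi$ if every iterate of $\phi$ extends holomorphically through $J$ and maps $J$ injectively into $\de\D$. We will see that the maximal exceptional arcs have pairwise disjoint closures. These closures, and the remaining single points of $\oD$, are the {\sl $\phi$-classes}. We let $\hD_\phi$ be the quotient of $\oD$ obtained by collapsing each class to a point.

If $\phi$ is non-elliptic, identify $z,w\in\D$ whenever $\phi^m(z)=\phi^n(w)$ for some $m,n\geq0$. The quotient is an open annulus; let $\Pi$ be the projection onto it. A {\sl transversal} is a curve $\gamma:[0,1)\to\D$ such that $\Pi$ is locally injective at every point of $\gamma$, and $\Pi\circ\gamma$ is injective and proper. We set
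\[
E(\phi):=\{p\in\de\D:\ \text{some transversal converges to }p\},
\]
and $E(\phi):=\emptyset$ if $\phi$ is elliptic. Our main result is the following.

\begin{theorem}\label{main}
Let $\phi,\psi\in\cH$ and let $f$ be a conjugation from $\phi$ to $\psi$. Then
\begin{enumerate}
\item $f$ extends to a homeomorphism from $\hD_\phi$ onto $\hD_\psi$;
\item $f$ extends to a homeomorphism from $\oD\setminus E(\phi)$ onto $\oD\setminus E(\psi)$.
\end{enumerate}
In particular, if $\psi$ is elliptic or parabolic of zero hyperbolic step, then $f$ extends continuously to $\oD$. If $\phi$ is also of one of these types, the extension is a homeomorphism of $\oD$.
\end{theorem}

Nothing is assumed on the valence or on the boundary behavior of the maps; for instance, they can be inner functions singular at every point of $\de\D$. Constant maps and rotations must be excluded, since $z\mapsto z e^{i\log(1-|z|)}$ commutes with the zero map and with all rotations (an example from \cite{BCD}). In the non-elliptic case, the theorem is sharp for every single map:

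\begin{theorem}\label{sharp}
Let $\phi\in\cH$ be non-elliptic.
\begin{enumerate}
\item Some conjugation from $\phi$ extends to a continuous self-map of $\oD$ whose fibers are exactly the $\phi$-classes.
\item A point $p\in\de\D$ belongs to $E(\phi)$ if and only if some conjugation from $\phi$ has no limit at $p$.
\item All conjugations from $\phi$ have a non-tangential limit at $\tau_\phi$ if and only if $\phi$ is hyperbolic. In that case the limit is the Denjoy\,--\,Wolff point of the conjugate map.
\end{enumerate}
\end{theorem}

The non-tangential limit at the Denjoy\,--\,Wolff point is asserted for all non-elliptic semigroups in the arXiv version of \cite[Theorem 1.1]{BCD}. Example \ref{counter} shows that, also for semigroups, this can fail in the parabolic case.

For an element of a semigroup, $E$ coincides with $\cE$. Hence the extension theorem of \cite{BCD} needs the functional equation at one time only:

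\begin{corollary}\label{semi}
Let $(\phi_t),(\psi_t)$ be semigroups in $\D$ which are not groups. If a homeomorphism $f$ of $\D$ satisfies $f\circ\phi_{r}=\psi_{s}\circ f$ for one pair $r,s>0$, then it extends to a homeomorphism from $\oD\setminus\cE(\phi_t)$ onto $\oD\setminus\cE(\psi_t)$.
\end{corollary}

The proof of Theorem \ref{main} has two steps. One is that $f$ cannot twist infinitely many times around the disc. This is easy for non-elliptic maps, and it is proved for elliptic maps in Section \ref{elliptic}, by counting the turns of an invariant curve. The other, in Section \ref{extension}, is that a bound on the twist forces all the iterates of $\psi$ to continue analytically, with images of uniformly bounded length, through any arc on which $f$ oscillates. Sections \ref{models} and \ref{arcs} prepare the tools. In Section \ref{invariants} we deduce that boundary fixed points outside $E(\phi)$, and their regularity, are topological invariants. Theorem \ref{sharp} is proved in Section \ref{exceptional}.

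\section{Preliminaries}

\subsection{Boundary behavior}
We use the following classical facts about a non-constant bounded holomorphic function $g$ on $\D$, see, {\sl e.g.}, \cite{CL}.
\begin{itemize}
\item[(F)] (Fatou, Riesz) The radial limits of $g$ exist almost everywhere, and they are not constant on any set of positive measure.
\item[(K)] (Koebe) If $\gamma:[0,1)\to\D$ is a curve and $g\circ\gamma$ converges, then $\gamma$ converges to a point of $\oD$.
\item[(L)] (Lindel\"of) A limit of $g$ along a curve converging to $p\in\de\D$ is also the non-tangential limit of $g$ at $p$.
\item[(M)] If $D\subset\D$ is a Jordan domain and $\de D\cap\de\D=\{p\}$, then
\[
\limsup_{D\ni z\to p}|g(z)|\le\limsup_{\de D\setminus\{p\}\ni z\to p}|g(z)|.
\]
\end{itemize}
We say that a holomorphic $g:\D\to\D$ is {\sl unimodular} on an open arc $J\subset\de\D$ if it extends holomorphically through $J$ and $|g|=1$ on $J$. Then $\frac{d}{d\theta}\arg g(e^{i\theta})=|g'(e^{i\theta})|>0$ on $J$.

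We also need a case of Sto\"ilow's factorization theorem \cite{St}.
\begin{itemize}
\item[(S)] Let $g$ be non-constant and holomorphic on a simply connected domain $D$, and let $T$ be a homeomorphism between plane domains, defined on $g(D)$. There is a homeomorphism $u$ from $D$ onto $\D$ or $\C$ such that $T\circ g\circ u^{-1}$ is holomorphic.
\end{itemize}

\subsection{Iteration}
Our reference is \cite{Ab}. We write $\Ha$ for the upper half-plane, and $\rho$ for the hyperbolic distance of curvature $-1$ in $\D$ or $\Ha$. If $\phi\in\cH$, then $\phi^n\to\tau_\phi$ uniformly on compacta. The map is {\sl elliptic} if $\tau_\phi\in\D$, a property preserved by conjugations. Otherwise it is {\sl hyperbolic} or {\sl parabolic} according as its angular derivative at $\tau_\phi$ is less than or equal to $1$. A parabolic map has {\sl zero hyperbolic step} if $\rho(\phi^n(z),\phi^{n+1}(z))\to0$.

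A point $p\in\de\D$ is a {\sl boundary fixed point} if $\phi$ has non-tangential limit $p$ at $p$. It is {\sl regular} if the angular derivative there is finite.

\section{Holomorphic models and their deformations}\label{models}

\subsection{Holomorphic models}
The next theorem goes back to Valiron, Pommerenke \cite{Po}, Baker and Pommerenke \cite{BP}, and Cowen \cite{Co}; see \cite[Theorem 4.6.8]{Ab}.

\begin{theorem}\label{model}
Let $\phi\in\cH$ be non-elliptic. There exist an open interval $I\subset\R$, a holomorphic map $h:\D\to\Omega:=I+i\R$ with $h\circ\phi=h+i$, and a domain $V\subset\D$ such that $\phi(V)\subset V$, every orbit enters $V$, $h$ is injective on $V$, and $\bigcup_{n}(h(V)-in)=\Omega$. For any such data, $I$ is bounded if and only if $\phi$ is hyperbolic, and $I=\R$ if and only if $\phi$ is parabolic of zero hyperbolic step.
\end{theorem}

We call $(\Omega,h)$ a {\sl model} of $\phi$ and put $k:=(h|_V)^{-1}$. Then $k(w+i)=\phi(k(w))$. Hence, for every compact $K\subset\Omega$,
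\begin{equation}\label{absorb}
K+it\subset h(V)\ \text{ for all large real }t,\qquad k(K+it)\to\tau_\phi\ \text{ as }t\to+\infty.
\end{equation}
Moreover, $h(z)-h(w)\in i\Z$ if and only if $\phi^m(z)=\phi^n(w)$ for some $m,n$. As $h$ is open, we can identify $\Pi$ with $h$ followed by the projection $\Omega\to\Omega/i\Z$. In particular, a curve on which $h'\ne0$, and along which $\Re h$ tends strictly monotonically to an end of $I$, is a transversal.

We will recover $h$ from Pommerenke's normalized iterates \cite{Po}. Transfer $\phi$ to $\Ha$ so that $\tau_\phi=\infty$, and put
\begin{gather*}
\phi^n(i)=x_n+iy_n,\qquad A_n(z):=\frac{z-x_n}{y_n},\\
g_n:=A_n\circ\phi^n,\qquad G_n(w):=A_n(k(w+in)).
\end{gather*}
The domains $h(V)-in$ of the maps $G_n$ increase to $\Omega$.

\begin{lemma}\label{renorm}
If a subsequence of $(g_n)$ converges to a non-constant map $g$, then along a further subsequence $G_n$ converges to a biholomorphism $G:\Omega\to\Ha$, and $g=G\circ h$.
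\end{lemma}

\begin{proof}
On each compact set, $G_n\circ h=g_n$ for large $n$. In particular $G_n(h(i))=i$, and we can assume that $G_n\to G:\Omega\to\Ha$ with $G\circ h=g$. Since $G$ is not constant, $\Omega\ne\C$. The maps $H_n:=h\circ A_n^{-1}-in$ send $\Ha$ into $\Omega$ and $i$ to $h(i)$, so we can assume that $H_n\to H:\Ha\to\Omega$. From $H_n\circ G_n=\mathrm{id}$ we get $H\circ G=\mathrm{id}$. By the Schwarz\,--\,Pick lemma, $G$ is a biholomorphism.
\end{proof}

\subsection{Topological deformations}
The following construction extends \cite[Corollary 3.6]{BCD}. It is a topological version of the quasiconformal deformation through the quotient annulus, used for Baker domains in \cite{FH}.

\begin{proposition}\label{deform}
Let $\phi\in\cH$ be non-elliptic with model $(\Omega,h)$. Let $I_1$ be an open interval and $T:\Omega\to\Omega_1:=I_1+i\R$ a homeomorphism with $T(w+i)=T(w)+i$. Then there are $\psi\in\cH$ and a conjugation $f$ from $\phi$ to $\psi$ such that $(\Omega_1,T\circ h\circ f^{-1})$ is a model of $\psi$.
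\end{proposition}

\begin{proof}
By (S), there is a homeomorphism $f:\D\to X$, where $X=\D$ or $X=\C$, such that $h_1:=T\circ h\circ f^{-1}$ is holomorphic. The continuous map $\psi:=f\circ\phi\circ f^{-1}$ satisfies $h_1\circ\psi=h_1+i$. It is therefore holomorphic outside the discrete set $\{h_1'\circ\psi=0\}$, hence on $X$.

If $X=\C$, then $\psi$ is entire and $\psi\circ\psi$ has no fixed points. By a classical consequence of Picard's theorem \cite[Chapter 10]{Re}, such a function is a translation. Then $\phi$ is bijective, which is excluded. So $X=\D$, and $f(V)$ has the properties required in Theorem \ref{model}.
\end{proof}

\section{Exceptional arcs and transversals}\label{arcs}

\subsection{A reflection lemma}
A sequence of Jordan arcs $L_j\subset\D$ {\sl sweeps} an open arc $J\subset\de\D$ of length less than $2\pi$ if $\min_{L_j}|z|\to1$, and each $L_j$ lies in the closed sector over $J$ and joins its two sides. The next lemma is a variation on Koebe's lemma.

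\begin{lemma}\label{reflect}
Let $g:\D\to\D$ be holomorphic and let $(L_j)$ sweep $J$. Suppose that $\min_{L_j}|g|\to1$ and that, for large $j$, a continuous argument of $g$ on $L_j$ has oscillation at most $C$. Then $g$ is unimodular on $J$ and $\int_J|g'|\le C$.
\end{lemma}

\begin{proof}
Every radius ending on $J$ meets all the $L_j$, so every radial limit of $g$ on $J$ has modulus $1$. Take a closed subarc of $J$ at whose end points $e^{ia},e^{ib}$ these limits exist. Put
\[
B:=\{re^{i\theta}:r_0<r<1,\ a<\theta<b\},\qquad\Gamma:=\de B\cap\D,
\]
with $r_0$ chosen so that $g\ne0$ on $\Gamma$. Then $\log|g|$ and a continuous argument of $g$ are bounded on $\Gamma$.

For large $j$, a subarc of $L_j$ and a subarc of $\Gamma$ bound a Jordan domain $D_j\subset B$ which contains $B\cap\{|z|<\min_{L_j}|z|\}$. By the argument principle, the number of zeros of $g$ in $D_j$ is bounded independently of $j$. So $g$ has finitely many zeros in $B$, and after increasing $r_0$ it has none.

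Let $u:=-\log|g|$, let $M:=\sup_\Gamma u$, and let $\omega$ be the harmonic measure of $\Gamma$ in $B$. The maximum principle gives $u\le M\omega+\max_{L_j}u$ on $D_j$. Hence $0<u\le M\omega$ on $B$, and $|g|\to1$ at each point of the open arc from $e^{ia}$ to $e^{ib}$. By (F) such arcs exhaust $J$, so $g$ is unimodular on $J$ by reflection.

Finally, $g$ has a continuous argument near any closed subarc $J'$ of $J$. Its increment along $J'$ is the limit of its increments along subarcs of the $L_j$. Thus $\int_{J'}|g'|\le C$.
\end{proof}

\subsection{Exceptional arcs}
Let $F(\phi)$ be the union of the exceptional arcs of $\phi$. It plays the role of the part of the Fatou set of an inner function which lies on $\de\D$, cf.\ \cite{Ba}.

\begin{lemma}\label{structure}
Let $\phi\in\cH$.
\begin{enumerate}
\item If all the iterates are unimodular on an open arc $J$ and $\sup_n\int_J|(\phi^n)'|<\infty$, then $J$ is exceptional.
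\item $\phi(F(\phi))\subset F(\phi)$, and the components of $F(\phi)$ are exceptional arcs.
\item $\de\D\setminus F(\phi)$ is non-empty and has no isolated points.
\item If $\phi$ is elliptic, then $F(\phi)=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F'\supset F(\phi)$ be the union of the arcs which satisfy the hypothesis of (1). If $F'=\de\D$, then $\phi$ is a finite Blaschke product of degree $d\ge2$, and by compactness $\int_{\de\D}|(\phi^n)'|=2\pi d^n$ is bounded. This is absurd, so $F'\neq\de\D$.

Let $J$ be a small arc around a point of $F'$. Near $\phi(J)$ there is a local inverse $\chi$ of $\phi$ which preserves the two sides of the circle. Thus $\phi^n=\phi^{n+1}\circ\chi$ is unimodular on $\phi(J)$, and $\int_{\phi(J)}|(\phi^n)'|=\int_J|(\phi^{n+1})'|$. Hence $\phi(F')\subset F'$. On a component of $F'$, each iterate has strictly increasing argument and omits a point of $\de\D$, so it is injective. This proves $F'=F(\phi)$, (1) and (2).

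Suppose that $q\notin F(\phi)$ and $J\setminus\{q\}\subset F(\phi)$ for an open arc $J\ni q$. By (2), $\phi^n$ omits $q$ on $J\setminus\{q\}$. So the real part of $(q+\phi^n)/(q-\phi^n)$, which is positive in $\D$, vanishes continuously on $J\setminus\{q\}$. Its Herglotz measure on $J$ is at most an atom at $q$. The function is therefore meromorphic at $q$, and $\phi^n$ is unimodular on $J$. Since $\int_J|(\phi^n)'|\le4\pi$ for all $n$, (1) gives $q\in F(\phi)$, a contradiction. This proves (3).

For (4), assume $\phi(0)=0$ and let $c:=|\phi'(0)|<1$. The Schwarz\,--\,Pick lemma for $\phi(z)/z$ gives $|\phi(z)|\le|z|(|z|+c)/(1+c|z|)$. Hence $|\phi'|\ge2/(1+c)>1$ on $F(\phi)$. By (2), $\int_J|(\phi^n)'|\to\infty$ for any exceptional arc $J$, against injectivity.
\end{proof}

By (3), the closures of the maximal exceptional arcs are pairwise disjoint proper subarcs of $\de\D$. Only finitely many of them exceed a given positive length. The equivalence relation they define is thus closed, and $\hD_\phi$ is a compact Hausdorff space.

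\subsection{Transversals}

\begin{proposition}\label{EcontainsF}
Let $\phi\in\cH$ be non-elliptic. Then $E(\phi)$ contains $\tau_\phi$ and the closure of every exceptional arc. If $\phi$ is parabolic of zero hyperbolic step, then $F(\phi)=\emptyset$.
\end{proposition}

\begin{proof}
By \eqref{absorb}, if the continuous function $b$ is large enough, the curve $x\mapsto k(x+ib(x))$ is defined and tends to $\tau_\phi$ as $x\to\sup I$. It is a transversal, so $\tau_\phi\in E(\phi)$.

Let $J$ be an exceptional arc. If $\phi^n(p)=\tau_\phi$ for some $p\in J$ and $n\ge0$, then $\tau_\phi\in F(\phi)$ and $\phi^m(p)=\tau_\phi$ for all $m\ge n$. By injectivity there is at most one such $p$. Remove it, and let $J'$ be a component of what is left. In the half-plane coordinates of Lemma \ref{renorm}, $J'$ is a real interval on which all the $g_n$ are holomorphic and real. Since $g_n(i)=i$,
\[
g_n(z)=\int_{\R\cup\{\infty\}}\frac{1+tz}{t-z}\,d\mu_n(t),
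\]
where $\mu_n$ is a probability measure with $\mu_n(J')=0$. A weak-$*$ limit of the $\mu_n$ has the same properties. So a subsequence of $(g_n)$ converges to a map $g$ which is holomorphic and real on $J'$, with $g'>0$ there. By Lemma \ref{renorm}, $h=G^{-1}\circ g$ with $G:\Omega\to\Ha$ biholomorphic. In particular $\Omega\neq\C$, which proves the last assertion.

As $\Omega$ is a strip or a half-plane, it follows that outside a finite subset of $J$ the map $h$ extends holomorphically, with $h'\ne0$ and $\Re h\in\de I$. Each $p\in\overline J$ is an end point of a subarc $J''$ on which this holds. Say $\Re h=\sup I$ on $J''$, the other case being symmetric. Let $\zeta:[0,1)\to J''$ converge to $p$, and let $\epsilon(s)>0$ be continuous and strictly decreasing to $0$. Let $\gamma(s)$ be the image of $h(\zeta(s))-\epsilon(s)$ under the local inverse of $h$ at $\zeta(s)$. If $\epsilon$ is small enough, $\gamma$ is a curve in $\D$ with $|\gamma(s)-\zeta(s)|\to0$. Since $\Re h\circ\gamma=\sup I-\epsilon$, it is a transversal, and $p\in E(\phi)$.
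\end{proof}

\section{Extension of conjugations for non-elliptic maps}\label{extension}

Let $f$ be a conjugation from $\phi\in\cH$ to $\psi\in\cH$. Conjugating the maps by automorphisms, and $\psi$ by $z\mapsto\bar z$ if necessary, we assume that $f(0)=0$ and that $f$ preserves orientation. Through the covering $w\mapsto e^{iw}$, $f$ lifts to a homeomorphism $\tf$ of $\Ha$ with $\tf(w+2\pi)=\tf(w)+2\pi$. Note that $\Im\tf(w)\to0$ if and only if $\Im w\to0$.

\begin{definition}
The conjugation $f$ has {\sl bounded twist} if there is $C$ such that
\begin{equation}\label{twist}
|\Re\tf(w)-\Re w|\le C\qquad\text{for }0<\Im w\le1.
\end{equation}
\end{definition}

By periodicity, the height $1$ can be replaced by any other. In particular, if $f$ has bounded twist, so does $f^{-1}$.

\begin{lemma}\label{onecurve}
Suppose there is a curve $\gamma:[0,1)\to\D\setminus\{0\}$ with $|\gamma|\to1$ such that $\gamma$ and $f\circ\gamma$ have bounded continuous arguments. Then $f$ has bounded twist. Such a curve exists if $\phi$ is non-elliptic.
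\end{lemma}

\begin{proof}
Let $\tilde\gamma$ be a lift of $\gamma$, starting at height $t_0$, and let $M$ bound $|\Re\tilde\gamma|$ and $|\Re\tf\circ\tilde\gamma|$. If $\Im w$ is small enough, the horizontal line through $w$ and the $\tf$-preimage of the horizontal line through $\tf(w)$ both lie in a strip $\{\eta<\Im z<t_0\}$, with $\eta=\eta(w)>0$.

Suppose $\Re w>M$ and $\Re\tf(w)<-M$. Join the half-line $w+[0,\infty)$ to the preimage of $\tf(w)+(-\infty,0]$. We obtain a curve in the strip which misses $\tilde\gamma$ and whose real part goes from $-\infty$ to $+\infty$. This is impossible, because $\tilde\gamma$ crosses the strip. Thus $\Re w>M$ implies $\Re\tf(w)\ge-M$, and by periodicity $\Re\tf(w)-\Re w\ge-2M-2\pi$ whenever $\Im w$ is small. The upper bound is symmetric.

If $\phi$ is non-elliptic, concatenate the forward images of a path from $0$ to $\phi(0)$. This curve converges to $\tau_\phi$ and its image under $f$ converges to $\tau_\psi$, so a tail of it will do.
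\end{proof}

In the rest of this section {\sl we only assume that $f$ has bounded twist}, so that the results will also apply to elliptic maps. They hold for $f^{-1}$ as well.

\begin{lemma}\label{key}
Let $(U_j)$ be a decreasing sequence of non-empty path-connected subsets of $\D$. For $g:\D\to\D$ continuous, let $\Lambda(g):=\bigcap_j\overline{g(U_j)}$. If for each $n\ge0$ the set $\Lambda(\phi^n)$ is contained in a $\phi$-class, then $\Lambda(f)$ is contained in a $\psi$-class.
\end{lemma}

\begin{proof}
Each $\Lambda(\phi^n)$ is either a point of $\D$ or a proper compact subset of $\de\D$. In the second case, for large $j$ the set $\phi^n(U_j)$ lies in the annulus $\{e^{-1}<|z|<1\}$ and misses a fixed radius. From $\psi^n\circ f=f\circ\phi^n$ and \eqref{twist} we then get:
\begin{itemize}
\item[$(*_n)$] $\inf_{f(U_j)}|\psi^n|\to1$ as $j\to\infty$, and for large $j$ the map $\psi^n$ has a continuous argument on $f(U_j)$ with oscillation at most $2\pi+2C$.
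\end{itemize}
The point is that this bound does not depend on $n$.

If $\Lambda(\mathrm{id})$ is a point of $\D$ there is nothing to prove. Otherwise $(*_0)$ gives a bounded continuous branch $\theta$ of $\arg z$ on some $f(U_{j_0})$. The closures of the intervals $\theta(f(U_j))$ decrease to an interval $[\alpha,\beta]$, and $\Lambda(f)=\{e^{is}:\alpha\le s\le\beta\}$. We can assume $\alpha<\beta$.

Let $\alpha<a<b<\beta$ with $b-a<2\pi$, and let $J:=\{e^{is}:a<s<b\}$. Each $f(U_j)$, $j\geq j_0$, contains a Jordan arc $L_j$ along which $\theta$ goes from $a$ to $b$ within $[a,b]$. These arcs sweep $J$. If $\Lambda(\phi^n)=\{w\}\subset\D$ for some $n$, then $\psi^n\to f(w)$ on the $L_j$. All radial limits of $\psi^n$ on $J$ would equal $f(w)$, against (F). So $(*_n)$ holds for all $n$, and $J$ is exceptional for $\psi$ by Lemmas \ref{reflect} and \ref{structure}(1). Therefore $\{e^{is}:\alpha<s<\beta\}$ lies in a component of $F(\psi)$.
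\end{proof}

Taking for $U_j$ the tails of a curve, we obtain:

\begin{corollary}\label{curves}
If $\gamma:[0,1)\to\D$ is a curve and $\phi^n\circ\gamma$ converges for every $n\ge0$, then the limit set of $f\circ\gamma$ is contained in a $\psi$-class.
\end{corollary}

By (F), this applies to almost every radius. The next lemma deals with jumps.

\begin{lemma}\label{jump}
If $f^{-1}$ has the same limit $p$ at all points of an open arc $J\subset\de\D$, then $J\subset F(\psi)$.
\end{lemma}

\begin{proof}
Let $J'$ be a closed subarc of $J$ at whose end points $q_1,q_2$ all the iterates of $\psi$ have radial limits. Let $B$ be the open sector over $J'$. Then $D:=f^{-1}(B)$ is a Jordan domain with $\de D\cap\de\D=\{p\}$. The sets $U_j:=f^{-1}(B\cap\{|z|>1-1/j\})$ shrink to $p$, and $\Lambda(f)=J'$.

Fix $n$. For $l=1,2$, apply Corollary \ref{curves} to $f^{-1}$ and the curve $r\mapsto\psi^n(rq_l)$. It shows that the limit set of
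\[
\phi^n(f^{-1}(rq_l))=f^{-1}(\psi^n(rq_l)),\qquad r\to1,
\]
lies in a $\phi$-class $K_l$. The classes $K_1,K_2$ are equal or disjoint, so $K:=K_1\cup K_2$ does not contain $\de\D$, and $\C\setminus K$ is connected. Given $w\notin K$, Runge's theorem provides a polynomial $P$ with $|P(w)|>\max_K|P|$. By (M) for $P\circ\phi^n$, we get $w\notin\Lambda(\phi^n)$. So the continuum $\Lambda(\phi^n)$ lies in $K$, hence in a single class.

By Lemma \ref{key}, $J'$ lies in a $\psi$-class, so its interior lies in $F(\psi)$. By (F), these interiors exhaust $J$.
\end{proof}

\begin{proposition}\label{cluster}
The cluster set of $f$ at any point of $\de\D$ is contained in a $\psi$-class.
\end{proposition}

\begin{proof}
For $x\in\R$, let $[a(x),b(x)]$ be the cluster set of $\tf$ at $x$, and $[a^*(x),b^*(x)]$ its cluster set at $x$ along the vertical half-line $\ell_x:=x+i(0,\infty)$. These are compact real intervals by \eqref{twist}. We claim that
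\begin{equation}\label{monotone}
b(x)\le b^*(y)\quad\text{and}\quad a^*(x)\le a(y)\qquad\text{for }x<y.
\end{equation}
Indeed, let $c>b^*(y)$. For small $\epsilon$, the half-strip $Q:=\{\Re w>c,\ 0<\Im w<\epsilon\}$ misses $\tf(\ell_y)$. The connected set $\tf^{-1}(Q)$ has points with arbitrarily large real part, so it lies to the right of $\ell_y$. Points near $x$ are thus not mapped into $Q$, and $b(x)\le c$. The second inequality is symmetric.

Let $Z:=\{s\in\R:e^{is}\notin F(\psi)\}$. By Corollary \ref{curves},
\begin{equation}\label{good}
(a^*(y),b^*(y))\cap Z=\emptyset\qquad\text{for almost every }y.
\end{equation}
We have to show that $(a(x),b(x))\cap Z=\emptyset$ for every $x$. Suppose not. Since $Z$ has no isolated points, this set contains three points $s_1<s_2<s_3$.

Given $x'>x$, take $y\in(x,x')$ as in \eqref{good}. Then $b^*(y)\ge b(x)>s_3$, so $a^*(y)\ge s_3$ by \eqref{good}, and $a(x')\ge s_3$ by \eqref{monotone}. Likewise $b(x')\le s_1$ for every $x'<x$. Now let $s\in(s_1,s_3)$. The map $\tf^{-1}$ is bounded near $s$, and any of its cluster values $x'$ at $s$ is real and satisfies $s\in[a(x'),b(x')]$. This forces $x'=x$. Hence $f^{-1}$ has limit $e^{ix}$ on an arc around $e^{is_2}$. Lemma \ref{jump} gives $s_2\notin Z$, a contradiction.
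\end{proof}

\begin{proposition}\label{ext}
The conclusions of Theorem \ref{main} hold if $f$ has bounded twist. In particular, they hold for non-elliptic maps.
\end{proposition}

\begin{proof}
By Proposition \ref{cluster}, as a map into the compact Hausdorff space $\hD_\psi$, $f$ has a limit at every point of $\oD$. So it extends to a continuous map $\oD\to\hD_\psi$.

Let $J'$ be a closed subarc of a maximal exceptional arc $J$ of $\phi$, and put $U_j:=\{r\zeta:\zeta\in J',\ 1-1/j<r<1\}$. Then $\Lambda(\phi^n)=\phi^n(J')$ is a connected subset of $F(\phi)$. By Lemma \ref{key}, the extension is constant on $J'$, hence on $\overline J$. It therefore induces a continuous map $\hat f:\hD_\phi\to\hD_\psi$. The same holds for $f^{-1}$, and the two maps are inverse to each other because $\D$ is dense. This proves (1).

By their definition, transversals are preserved by $f$ and $f^{-1}$. By Lemma \ref{structure}(4) and Proposition \ref{EcontainsF}, every class with more than one point is contained in the corresponding set $E$. Let $p\in\de\D\setminus E(\phi)$, so that $\{p\}$ is a class. If a transversal $\gamma$ of $\psi$ converged to a point of the class $\hat f(p)$, then by (1) the transversal $f^{-1}\circ\gamma$ would converge to $p$, which is excluded. So $\hat f(p)$ is a single point outside $E(\psi)$. By symmetry, $\hat f$ maps $\oD\setminus E(\phi)$ onto $\oD\setminus E(\psi)$. These sets consist of one-point classes and the quotient maps are closed, so they embed in $\hD_\phi$ and $\hD_\psi$. This proves (2).

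Finally, $\hD_\psi=\oD$ if $\psi$ is elliptic or parabolic of zero hyperbolic step, again by Lemma \ref{structure}(4) and Proposition \ref{EcontainsF}. The same goes for $\phi$.
\end{proof}

\section{Topological invariants}\label{invariants}

We now draw some consequences of Theorem \ref{main}. Its elliptic case is proved in Section \ref{elliptic}, independently of this section. For semigroups, the following invariants were found in \cite{BCD}.

\begin{proposition}
Let $f$ be a conjugation from $\phi\in\cH$ to $\psi\in\cH$, and let $p\in\de\D\setminus E(\phi)$.
\begin{enumerate}
\item If $\phi^n$ has a non-tangential (respectively, unrestricted) limit $w\notin E(\phi)$ at $p$, then $\psi^n$ has non-tangential (respectively, unrestricted) limit $f(w)$ at $f(p)$. In particular, the first time at which the orbit of $p$ enters $\D$ is preserved.
\item If $p$ is a boundary fixed point of $\phi$, then $f(p)$ is a boundary fixed point of $\psi$. It is regular if and only if $p$ is.
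\end{enumerate}
\end{proposition}

\begin{proof}
As $r\to1$, we have $f(rp)\to f(p)$ and $\psi^n(f(rp))=f(\phi^n(rp))\to f(w)$. So (L) gives the non-tangential case of (1). The unrestricted case follows from $\psi^n=f\circ\phi^n\circ f^{-1}$.

For (2), by (1) and symmetry it is enough to show that $f(p)$ is regular if $p$ is. Since $p\ne\tau_\phi$, the angular derivative $\lambda$ at $p$ exceeds $1$. By a theorem of Poggi-Corradini \cite{PC}, there is a holomorphic $g:\Ha\to\D$ with non-tangential limit $p$ at $0$ and $g(\lambda z)=\phi(g(z))$. By (S) and Liouville's theorem, $f\circ g=g_1\circ u$, with $u:\Ha\to\D$ a homeomorphism and $g_1$ holomorphic. The homeomorphism $\sigma(z):=u(\lambda u^{-1}(z))$ satisfies $g_1\circ\sigma=\psi\circ g_1$. As in Proposition \ref{deform} it is holomorphic, hence a hyperbolic isometry. The points
\[
z_n:=f(g(i\lambda^{-n}))=g_1(\sigma^{-n}(u(i)))
\]
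converge to $f(p)$ and satisfy $\psi(z_{n+1})=z_n$, and $\rho(z_n,z_{n+1})$ is bounded. So $(1-|\psi(z_n)|)/(1-|z_n|)$ is bounded, and $f(p)$ is regular by the Julia\,--\,Wolff\,--\,Carath\'eodory theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semi}]
The maps $\phi_r,\psi_s$ belong to $\cH$. By Theorem \ref{main}, after rescaling time, it suffices to prove $E(\phi_1)=\cE(\phi_t)$ for a non-elliptic semigroup. Its K\oe nigs function $h$ gives a model of $\phi_1$, with $V=\D$.

Let $A$ be a maximal contact arc ending at the Denjoy\,--\,Wolff point. The infinitesimal generator extends holomorphically through $A$, and trajectories starting on $A$ stay on $A$ for all positive times \cite[Theorem 4.5 and Proposition 4.7]{BCD}. Hence every $\phi_t$ is unimodular and injective on $A$. By Proposition \ref{EcontainsF}, $\cE(\phi_t)\subset E(\phi_1)$.

Conversely, near a point $p\in\de\D\setminus\cE(\phi_t)$ the function $\Re h$ stays in a compact subinterval of $I$, by \cite[Proposition 4.14]{BCD}. So no transversal converges to $p$.
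\end{proof}

\section{The exceptional set and the Denjoy\,--\,Wolff point}\label{exceptional}

We first show that the end of any transversal can be opened up by a conjugation.

\begin{proposition}\label{blow}
Let $\gamma$ be a transversal of a non-elliptic $\phi\in\cH$. There are a conjugation $f$ from $\phi$ to a hyperbolic map, and a curve $\gamma_1$ with $\rho(\gamma(s),\gamma_1(s))\le1$ for all $s$, such that $f\circ\gamma$ and $f\circ\gamma_1$ converge to different points of $\de\D$.
\end{proposition}

\begin{proof}
Let $\strip:=(0,1)+i\R$. Adding its two ends to the annulus $\Omega/i\Z$ we get a sphere, in which the closure of $\Pi\circ\gamma$ is a Jordan arc terminating at one of the ends. By the Schoenflies theorem, a homeomorphism $\Omega/i\Z\to\strip/i\Z$ takes $\Pi\circ\gamma$ onto the segment $[1/2,1)$. Lift it, and compose with complex conjugation if necessary. We obtain a homeomorphism $T:\Omega\to\strip$ with $T(w+i)=T(w)+i$ such that, after reparametrizing $\gamma$,
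\[
T(h(\gamma(x)))=x,\qquad 1/2\le x<1.
\]

The map $T\circ h$ is a local homeomorphism along $\gamma$. Lifting short vertical segments from the points $\gamma(x)$, we get a continuous right inverse $\kappa$ of $T\circ h$ on a set
\[
\{x+iy:1/2\le x<1,\ |y|<\epsilon(x)\},
\]
where $\epsilon:(0,1)\to(0,1/4)$ is continuous and $\kappa(x)=\gamma(x)$. Decreasing $\epsilon$, we also have $\rho(\kappa(x+iy),\gamma(x))\le1$.

Let $v_x$ be the homeomorphism of $\R$ which commutes with $y\mapsto y+1$, sends $\pm\epsilon(x)$ to $\pm1/4$, and is affine on $[-\epsilon(x),\epsilon(x)]$ and on $[\epsilon(x),1-\epsilon(x)]$. Composing $T$ with $x+iy\mapsto x+iv_x(y)$, we can assume $\epsilon\equiv1/4$.

Now let $f$ be the conjugation given by Proposition \ref{deform} for $T$. The conjugate map is hyperbolic, by Theorem \ref{model}. On the open rectangle $(1/2,1)\times(-1/4,1/4)$, the map $f\circ\kappa$ is a continuous right inverse of the holomorphic map $T\circ h\circ f^{-1}:\D\to\strip$. Hence it is univalent, and $|f(\kappa(x+iy))|\to1$ as $x\to1$. By reflection it extends holomorphically through the side $x=1$, and it is not constant there. Choose $y_1$ so that its values at $1$ and $1+iy_1$ differ, and put $\gamma_1(x):=\kappa(x+iy_1)$.
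\end{proof}

\begin{lemma}\label{parabolic}
If $\phi\in\cH$ is parabolic, some transversal passes through a sequence converging non-tangentially to $\tau_\phi$.
\end{lemma}

\begin{proof}
We work in $\Ha$, with $\tau_\phi=\infty$. Then $\phi(z)=z+P(z)$, where $\Im P\ge0$ and $P(z)/z\to0$ non-tangentially. The set $W:=\{z:\rho(z,\phi(z))<\log2\}$ is $\phi$-invariant. It is known that $h$ is injective on $W$ (cf.\ \cite{Po} and \cite[Section 2]{CDG}); here is a short proof. We have $\Im P(z)<\Im z$ on $W$, so the Schwarz\,--\,Pick lemma gives
\[
\left|\frac{P(z)-P(w)}{z-w}\right|^2\le\frac{\Im P(z)\,\Im P(w)}{\Im z\,\Im w}<1,\qquad z\ne w\in W.
\]
Thus $\phi$, all its iterates, and hence $h$, are injective on $W$.

Let $\Delta_y$ and $2\Delta_y$ be the discs with center $iy$ and radii $y/4$ and $y/2$. For large $y$ we have $\phi(\Delta_y)\subset2\Delta_y\subset W$. Since $|h(\phi(iy))-h(iy)|=1$ and $P(iy)=o(y)$, Koebe's growth theorem gives $y|h'(iy)|\to\infty$. By the one-quarter theorem, $h(\Delta_y)$ contains a disc whose radius tends to $\infty$.

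We can therefore choose $t_j\to\infty$ and $z_j\in\Delta_{t_j}$ such that $w_j:=h(z_j)$ and $u_j:=\Re w_j$ have the following properties: $[w_j,w_j+i]\subset h(\Delta_{t_j})$; the sequence $(u_j)$ is strictly monotone and unbounded; and none of the countably many critical values of $h$ has real part $u_j$. Say $u_j\to+\infty$, the other case being symmetric. The lift of $[w_j,w_j+i]$ to $\Delta_{t_j}$ joins $z_j$ to $\phi(z_j)$, because $h$ is injective on $2\Delta_{t_j}$. Together with its forward images it forms a lift of the half-line $w_j+i[0,\infty)$. This lift avoids the critical points of $h$ and is eventually in $V$.

By \eqref{absorb} there is a continuous $b:[u_1,\infty)\to\R$ whose graph lies in $h(V)$, with $b(u_j)>\Im w_j$ so large that $k(u_j+ib(u_j))$ lies on the $j$-th lift. The germ of $k$ at $u_j+ib(u_j)$ then continues along the vertical segment down to $w_j$. It gives a right inverse $k_j$ of $h$ on a thin open rectangle $R_j$ around this segment, with $k_j(w_j)=z_j$. Modify $b$ on very small disjoint intervals around the $u_j$, so that its graph descends to $w_j$ within $R_j$. Lift the new graph by $k_j$ over the $j$-th interval, and by $k$ elsewhere. The result is a curve through all the $z_j$, on which $h'\ne0$ and $\Re h$ increases strictly to $+\infty$.
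\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Apply Proposition \ref{deform} to $T(x+iy):=u(x)+iy$, where $u:I\to\R$ is a homeomorphism. The resulting map $\psi$ is parabolic of zero hyperbolic step. So $\hD_\psi=\oD$, and Theorem \ref{main}(1) gives the claim.

(2) If $p\notin E(\phi)$, every conjugation has a limit at $p$ by Theorem \ref{main}(2). If a transversal $\gamma$ converges to $p$, so does the curve $\gamma_1$ of Proposition \ref{blow}, and the conjugation constructed there has no limit at $p$.

(3) If $\phi$ is parabolic, apply Proposition \ref{blow} to the transversal of Lemma \ref{parabolic}. For suitable $s_j\to1$, both $\gamma(s_j)$ and $\gamma_1(s_j)$ tend to $\tau_\phi$ non-tangentially, and $f$ has different limits along the two sequences.

Now let $\phi$ be hyperbolic and let $f$ be a conjugation from $\phi$ to $\psi$. We use the half-plane notation of Lemma \ref{renorm}. By the lemmas of Julia and Schwarz\,--\,Pick, there are $\lambda>1$ and $M$ with
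\[
\lambda y_n\le y_{n+1}\le My_n,\qquad|x_{n+1}-x_n|\le My_n.
\]
Hence $x_n/y_n$ is bounded. Let $z_j\to\infty$ non-tangentially. It suffices to show that $f(z_j)\to\tau_\psi$ along a subsequence.

Choose $n_j$ with $y_{n_j}\le\Im z_j<y_{n_j+1}$. The points $A_{n_j}(z_j)$ stay in a compact subset of $\Ha$. Any limit $g$ of $(g_{n_j})$ is non-constant, since $g(i)=i$ and $\Im g(\phi(i))\ge\lambda$. So we can assume that $G_{n_j}$ converges to a biholomorphism $\Omega\to\Ha$. By Rouch\'e's theorem, for large $j$ we have $A_{n_j}(z_j)=G_{n_j}(w_j)$, with $w_j$ in a fixed compact set $K\subset\Omega$. That is, $z_j=k(w_j+in_j)$. Fix $m$ with $K+im\subset h(V)$. Then
\[
f(z_j)\in\psi^{n_j-m}\big(f(k(K+im))\big),
\]
and these sets converge to $\tau_\psi$.
\end{proof}

\begin{example}\label{counter}
The parabolic obstruction appears already for conjugations of flows. The translations $w\mapsto w+it$ form a parabolic group of the right half-plane and a hyperbolic group of $\strip$. They are conjugated by $x+iy\mapsto\frac{x}{1+x}+iy$. The rays $y=0$ and $y=x$ both tend non-tangentially to the Denjoy\,--\,Wolff point of the first group. The image of the second ray tends to the Denjoy\,--\,Wolff point of the second group, but the image of the first ends at $1\in\de\strip$.
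\end{example}

\section{Elliptic case}\label{elliptic}

By Proposition \ref{ext}, it remains to bound the twist of a conjugation between elliptic maps. We assume that both maps fix $0$, so that $f(0)=0$, and that $f$ preserves orientation. Forward orbits no longer provide a curve going to the boundary, and we use backward orbits instead. An {\sl invariant ray} of $\phi$ is an injective curve $\gamma:\R\to\D\setminus\{0\}$ such that $\phi(\gamma(t))=\gamma(t-1)$ for all $t$.

\begin{lemma}\label{ray}
Let $\phi\in\cH$ with $\phi(0)=0$, and let $\gamma$ be an invariant ray. Then $|\gamma(t)|\to1$ as $t\to+\infty$, and a continuous argument $\theta$ of $\gamma$ is bounded on $[0,+\infty)$.
\end{lemma}

\begin{proof}
The first assertion holds because $\phi^n\to0$ uniformly on compacta, while $\phi^n(\gamma([n,n+1]))=\gamma([0,1])$ stays away from $0$.

Call an interval $[a,b]$ a {\sl turn} if $|\theta(b)-\theta(a)|\ge4\pi$. Let $\nu(s,t)$ be the largest number of turns with disjoint interiors in $[s,t]$; it is finite by uniform continuity. Suppose that $\theta$ is unbounded on $[0,+\infty)$. Then, for every $s$,
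\begin{equation}\label{manyturns}
\nu(s,t)\to\infty\qquad\text{as }t\to+\infty.
\end{equation}
Choose $\zeta\in\de\D$ at which $\phi$ and $\phi^3$ have radial limits. The ray meets the radius to $\zeta$ at arbitrarily large times, and $|\phi^n(\gamma(t))|=|\gamma(t-n)|\to1$. So both limits have modulus $1$.

Every turn $[a,b]$ contains an interval $[a',b']$ such that $\theta(a')$ and $\theta(b')$ are consecutive elements of $\arg\zeta+2\pi\Z$, and $\theta$ lies strictly between them on $(a',b')$. Since $\gamma$ is injective, $\gamma([a',b'])$ and the radial segment joining its end points form a Jordan curve $\Gamma$. This curve winds once around $0$, so it surrounds the disc $\{|z|<\min_{[a,b]}|\gamma|\}$. Moreover, $\min_\Gamma|\phi|\to1$ as $a\to+\infty$.

If $\phi(z)/z$ had no zeros, the minimum principle inside these curves would give $|\phi(z)/z|\ge1$ on $\D$, and $\phi$ would be a rotation. So $\phi$ has at least two zeros, counted with multiplicity. By Rouch\'e's theorem on the same curves, $\phi$ takes every value in $\D$ at least twice. Hence $\phi^3$ has at least eight zeros.

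Choose $r_0<1$ such that $\phi^3$ has at least eight zeros in $\{|z|<r_0\}$, and such that on $[r_0,1)\zeta$ it does not vanish and its argument oscillates by less than $\pi$. Choose $t_0$ with $|\gamma|>r_0$ on $[t_0,+\infty)$. For a turn $[a,b]\subset[t_0,+\infty)$, the argument principle for $\phi^3$ on $\Gamma$ gives
\[
|\theta(b'-3)-\theta(a'-3)|\ge16\pi-\pi.
\]
Thus $[a-3,b-3]$ contains two turns with disjoint interiors. It follows that, for all $t>t_0$,
\[
2\nu(t_0,t)\le\nu(t_0-3,t-3)\le\nu(t_0-3,t_0)+1+\nu(t_0,t).
\]
So $\nu(t_0,t)$ is bounded, contradicting \eqref{manyturns}.
\end{proof}

\begin{proposition}\label{elltwist}
A conjugation $f$ between elliptic maps $\phi,\psi\in\cH$, normalized as above, has bounded twist.
\end{proposition}

\begin{proof}
We produce a curve as in Lemma \ref{onecurve}. Suppose first that there is a curve $\gamma$ with $|\gamma|\to1$ along which $\phi$ converges to a point $w\in\D$. Then $\psi$ converges to $f(w)$ along $f\circ\gamma$. By (K), both $\gamma$ and $f\circ\gamma$ converge to points of $\de\D$, and we are done.

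Suppose now that there is no such curve. Then every path in $\D$ which avoids the critical values of $\phi$ can be lifted by $\phi$, starting from any preimage of its initial point. Indeed, a lift defined on a half-open interval converges in $\oD$ by (K). By assumption its limit lies in $\D$. It is not a critical point, so the lift continues.

Let $Y$ be the countable set formed by $0$ and the forward orbits of the critical values of $\phi$; note that $\phi(Y)\subset Y$. By the theorems of K\oe nigs and B\"ottcher, in a local coordinate at $0$ the map $\phi$ is either $z\mapsto\lambda z$ with $0<|\lambda|<1$, or $z\mapsto z^d$ with $d\ge2$. In this coordinate consider, respectively,
\[
\gamma(t):=\exp(c-t\log\lambda)\qquad\text{or}\qquad\gamma(t):=\exp(c\,d^{-t}),\qquad t\le0,
\]
with $\Re c$ fixed and sufficiently negative. This curve has strictly increasing modulus in the local coordinate, and $\phi(\gamma(t))=\gamma(t-1)$. A given point lies on it for at most countably many values of $\Im c$, so we can choose $c$ such that $\gamma$ avoids $Y$.

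For $n=0,1,\dots$, define $\gamma$ on $[n,n+1]$ as the lift of $\gamma|_{[n-1,n]}$ starting at $\gamma(n)$. Each lift avoids $Y$, so the construction goes on. If $\gamma(s)=\gamma(t)$, then $\gamma(s-n)=\gamma(t-n)$ for all $n$, whence $s=t$. Therefore $\gamma$ is an invariant ray of $\phi$, and $f\circ\gamma$ is an invariant ray of $\psi$. By Lemma \ref{ray}, both tend to $\de\D$ with bounded argument.
\end{proof}

Propositions \ref{elltwist} and \ref{ext} complete the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Ab} M. Abate, {\sl Holomorphic Dynamics on Hyperbolic Riemann Surfaces}, De Gruyter, Berlin, 2023.

\bibitem{BP} I. N. Baker, Ch. Pommerenke, {\sl On the iteration of analytic functions in a halfplane II}, J. London Math. Soc. (2) 20 (1979), 255--258.

\bibitem{Ba} D. Bargmann, {\sl Iteration of inner functions and boundaries of components of the Fatou set}, in: Transcendental Dynamics and Complex Analysis, Cambridge Univ. Press, 2008, 1--36.

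\bibitem{BCD} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, {\sl Topological invariants for semigroups of holomorphic self-maps of the unit disc}, J. Math. Pures Appl. 107 (2017), 78--99. Statements and numbering are quoted from arXiv:1506.08365.

\bibitem{Book} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, {\sl Continuous Semigroups of Holomorphic Self-maps of the Unit Disc}, Springer Monographs in Mathematics, 2020.

\bibitem{BG} F. Bracci, P. Gumenyuk, {\sl Contact points and fractional singularities for semigroups of holomorphic self-maps of the unit disc}, J. Anal. Math. 130 (2016), 185--217.

\bibitem{CL} E. F. Collingwood, A. J. Lohwater, {\sl The Theory of Cluster Sets}, Cambridge Univ. Press, 1966.

\bibitem{CDG} M. D. Contreras, S. D\'iaz-Madrigal, P. Gumenyuk, {\sl Simultaneous linearization and centralizers of parabolic self-maps II: positive hyperbolic step}, arXiv:2607.19527.

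\bibitem{Co} C. C. Cowen, {\sl Iteration and the solution of functional equations for functions analytic in the unit disk}, Trans. Amer. Math. Soc. 265 (1981), 69--95.

\bibitem{FH} N. Fagella, C. Henriksen, {\sl Deformation of entire functions with Baker domains}, Discrete Contin. Dyn. Syst. 15 (2006), 379--394.

\bibitem{PC} P. Poggi-Corradini, {\sl Canonical conjugations at fixed points other than the Denjoy--Wolff point}, Ann. Acad. Sci. Fenn. Math. 25 (2000), 487--499.

\bibitem{Po} Ch. Pommerenke, {\sl On the iteration of analytic functions in a halfplane I}, J. London Math. Soc. (2) 19 (1979), 439--447.

\bibitem{Re} R. Remmert, {\sl Classical Topics in Complex Function Theory}, Springer, New York, 1998.

\bibitem{St} S. Sto\"ilow, {\sl Le\c{c}ons sur les principes topologiques de la th\'eorie des fonctions analytiques}, Gauthier-Villars, Paris, 1956.

\end{thebibliography}

\end{document}
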